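\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\R{\mathbb R}
\def\S{\mathbb S}
\def\rd{\,\mathrm d}
\def\crad{c^{\mathrm{rad}}_N}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cK{\mathcal K}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ent}{Ent}

\begin{document}

\title[Stability constants in the CKN inequality]{Uniform and exact stability constants for the Caffarelli--Kohn--Nirenberg inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the optimal stability constant $c_{d,a,b}$ of the Caffarelli--Kohn--Nirenberg inequality as a function of the dimension and of both weights. Let $N=d/(1+a-b)$, and let $K$ be the parameter that equals one on the Felli--Schneider curve and exceeds one in the non-degenerate range. In all of that range, and for every $d\ge2$, we prove
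\[
\frac{\min\{1,K-1\}}{10(N+2)}\le c_{d,a,b}\le\frac{4\min\{1,K-1\}}{N+2}.
\]
When $N$ exceeds a universal constant, we show that $c_{d,a,b}$ is exactly the smaller of the radial stability constant and an explicit angular spectral gap. This identity fails for $d=3$. On the Felli--Schneider curve, for $d\ge5$, the quartic stability constant is comparable to $(b-a)(1+a-b)/d^2$, and the ratio tends to $8$ as $d\to\infty$, uniformly in $a$. These results sharpen the bounds of Li and Wei, whose constants depend on the weights.
\end{abstract}

\maketitle

\section{Introduction}

The stability constant of a Caffarelli--Kohn--Nirenberg (CKN) inequality depends on the dimension and on two weights. Li and Wei \cite{LW} recently found its order of decay in the dimension when the weights are frozen. In this paper we let all three parameters vary. We determine the constant up to a factor $40$ in the whole non-degenerate range, and we identify it in high dimensions.

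\subsection{The inequality and its optimizers}
Let $d\ge2$, $a<a_c:=(d-2)/2$ and $a\le b<a+1$, with $b>a$ if $d=2$. Set
\[
N:=\frac d{1+a-b}\ge d,\qquad q:=\frac{2N}{N-2},\qquad n:=\frac{N-2}2,\qquad\theta:=q-2=\frac2n.
\]
For real-valued $f$ in the energy space $D^{1,2}_a(\R^d)$, the CKN inequality \cite{CKN} with sharp constant $S_{d,a,b}$ states that
\[
\mathcal D(f):=\|f\|_a^2-S_{d,a,b}\Bigl(\int_{\R^d}|x|^{-bq}|f|^q\rd x\Bigr)^{2/q}\ge0,
\qquad\|f\|_a^2:=\int_{\R^d}|x|^{-2a}|\nabla f|^2\rd x.
\]
Optimizers exist when $b>a$ \cite{CW}. Their symmetry is decided by
\be\label{eq:K}
K:=\frac{4(d-1)}{(q^2-4)(a_c-a)^2}=\frac{(N-2)^2(d-1)}{(N-1)(d-2-2a)^2}.
\ee
Felli and Schneider \cite{FS} showed that the radial profile is unstable when $K<1$. Dolbeault, Esteban and Loss \cite{DEL16} proved that, for $K\ge1$ and $(a,b)\ne(0,0)$, the optimizers form the set $\mathcal M$ of multiples and dilates of $(1+|x|^{(a_c-a)\theta})^{-n}$. The case $K>1$ is called non-degenerate. The case $K=1$ consists of the Felli--Schneider (FS) curve $b=b_{FS}(a)$, $a<0$, together with the Sobolev point $(0,0)$.

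\subsection{Stability and its dependence on the parameters}
Following Bianchi and Egnell \cite{BE}, define
\[
c_{d,a,b}:=\inf_{f\notin\mathcal M}\frac{\mathcal D(f)}{\dist(f,\mathcal M)^2},\qquad
\widetilde c_{d,a,b}:=\inf_{f\notin\mathcal M}\frac{\|f\|_a^2\,\mathcal D(f)}{\dist(f,\mathcal M)^4},
\]
where the distance is taken in the norm $\|\cdot\|_a$. Wei and Wu \cite{WW22,WW24} proved $c_{d,a,b}>0$ for $K>1$. Frank and Peteranderl \cite{FP} proved $\widetilde c_{d,a,b}>0$ on the FS curve.

Let $\crad$ be the first infimum restricted to radial functions; it depends only on $N$. The second variation gives
\be\label{eq:upper}
c_{d,a,b}\le\min\{g,\crad\},\qquad \crad\le\frac4{N+4},
\ee
where the angular spectral gap is
\be\label{eq:g}
g=g(K):=1-\frac{(n+1)(n+2)}{\eta(\eta+1)},\qquad\eta:=\sqrt{n^2+K(N-1)}.
\ee

Dolbeault, Esteban, Figalli, Frank and Loss \cite{DEFFL} showed that the Sobolev stability constant has order $1/d$. Extending their method, Li and Wei \cite{LW} obtained $c_{d,a,b}\ge\beta_{a,b}/d$ for $b>a$, $c_{d,a,a}\ge\beta_a/d^2$ for $a>0$, and $\widetilde c_{d,a,b_{FS}(a)}\ge\beta_a^{FS}/d^3$ for $a<0$. Their upper bounds have the same orders, with coefficients $16a$ and $32|a|$ in the last two cases. They do not claim uniformity in the weights, or sharpness of these coefficients.

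Attainment of $c_{d,a,b}$ was studied in \cite{WW24}, after K\"onig's work \cite{Ko} on the Sobolev case; see also \cite{CGK,DTW}. Wei and Wu expected that there is no minimizer when $g<4/(N+4)$, and \cite{DTW} extends existence slightly into that region. Exact stability constants were recently found for the fractional Sobolev inequality on the line \cite{PWW,Fang}. We know of no earlier exact value of $c_{d,a,b}$.

\subsection{Main results}
The first theorem covers every non-degenerate choice of the parameters.

\begin{theorem}\label{thm:uniform}
For every $d\ge2$ and all weights with $K>1$,
\[
\frac{\min\{1,K-1\}}{10(N+2)}\le c_{d,a,b}\le\min\Bigl\{g,\frac4{N+4}\Bigr\}\le\frac{4\min\{1,K-1\}}{N+2}.
\]
\end{theorem}

For fixed $a<b$ one has $K\to1/(1+a-b)$ as $d\to\infty$, while $K=(1-a/a_c)^{-2}$ if $a=b$. Theorem \ref{thm:uniform} therefore contains the orders $d^{-1}$ and $d^{-2}$ of \cite{LW}, and it describes the transition between them. It also shows that the constant vanishes linearly at the FS curve.

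Our second theorem says that the first bound in \eqref{eq:upper} is an equality in high dimensions.

\begin{theorem}\label{thm:exact}
There is a universal $N_0$ such that, whenever $K>1$ and $N\ge N_0$,
\[
c_{d,a,b}=\min\{g,\crad\}.
\]
If $g<\crad$, the infimum is not attained. If $g\ge\crad$, the minimizers are exactly those of the radial problem. Moreover, for every $N>2$,
\be\label{eq:crad}
\frac{N-1}{2N^2}\le\crad\le\frac{4\log2}N.
\ee
\end{theorem}

Since $N\ge d$, this applies to all non-degenerate weights once $d\ge N_0$. The radial problem has a minimizer \cite{WW24,CGK}. In these dimensions the threshold for attainment is thus $g=\crad$, rather than $g=4/(N+4)$.

\begin{corollary}\label{cor:exact}
If $N\ge N_0$ and $1<K\le9/8$, then $c_{d,a,b}$ equals the explicit number \eqref{eq:g} and is not attained. In particular, for fixed weights and $d\to\infty$,
\[
d^2c_{d,a,a}\to16a\quad(a>0),\qquad d\,c_{d,a,b}\to4(b-a)\quad(0<b-a<1/9).
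\]
\end{corollary}

The third theorem treats the degenerate case.

\begin{theorem}\label{thm:quartic}
Let $a<0$, $b=b_{FS}(a)$ and $N\ge5$; the last condition is automatic if $d\ge5$. With a universal constant $C$,
\[
\max\Bigl\{\frac1{4000},\,8-\frac Cd\Bigr\}\le\frac{d^2\,\widetilde c_{d,a,b}}{(b-a)(1+a-b)}\le8.
\]
In particular, $d^3\,\widetilde c_{d,a,b_{FS}(a)}\to32|a|$ for fixed $a<0$.
\end{theorem}

The upper bound here comes from \cite{LW}; the lower bounds are new.

Some restriction on $N$ is necessary in Theorem \ref{thm:exact}, because its formula is false for $d=3$ and small $a=b>0$ (Remark \ref{rem:three}). We do not compute $N_0$ or the exact value of $\crad$, and we do not obtain a uniform quartic bound for $N<5$.

\subsection{Comparison with earlier arguments and strategy of proof}
The proofs in \cite{DEFFL,LW} propagate a local estimate along a flow. Theorem \ref{thm:uniform} needs neither ingredient. We cut a radial function at the median of its $L^q$ mass and apply the sharp inequality to a stretched copy of each half. The gain is a weighted Dirichlet integral, which controls the distance by Hardy's inequality. Cutting at a median is a familiar device in stability problems; see \cite{CFMP}. General functions are reduced to radial ones by Beckner's inequality on the sphere. A related separation of variables was used in \cite{DEL12} to prove symmetry. Finally, the deficit is affine in $K$, as exploited for $a=b$ in \cite{LW}, so we can interpolate with the theorem of \cite{DEL16} at $K=1$.

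\smallskip\noindent{\bf The exact constant.}
The reduction to radial functions loses only $O(N^{-3})$. A quartic improvement of Beckner's inequality, in the spirit of \cite{BDS}, absorbs this loss outside a shrinking neighborhood of $\mathcal M$. Inside it we expand to fourth order, using a two-range variant of the truncation of \cite{DEFFL}.

\smallskip\noindent{\bf The degenerate case.}
We apply the Bochner identity of \cite{DEL16} to minimizers with $K<1$ and keep its quartic term. This shows that the sharp constant leaves the radial branch at most quadratically in $1-K$. A Legendre transform turns that bound into quartic stability at $K=1$.

\smallskip\noindent{\bf Organization of the paper.}
Section \ref{sec:cyl} fixes the notation, and Section \ref{sec:rad} treats radial functions. Sections \ref{sec:glob}, \ref{sec:exact} and \ref{sec:deg} prove Theorems \ref{thm:uniform}, \ref{thm:exact} and \ref{thm:quartic}. Unless stated otherwise, $c$ and $C$ denote positive universal constants.

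\section{The cylinder setting}\label{sec:cyl}

\subsection{The inequality on the cylinder}
Put $u(t,\omega)=|x|^{a_c-a}f(x)$, with $t=\frac{a_c-a}n\log|x|$ and $\omega=x/|x|$. Let $\mathrm d\omega$ be the uniform probability measure on $\S^{d-1}$, and set
\[
V(t):=\cosh^{-n}t,\qquad J:=\int_\R\cosh^{-N}t\rd t,\qquad\mathrm d\nu:=J^{-1}\mathrm dt\rd\omega.
\]
Norms on $\R\times\S^{d-1}$ refer to $\nu$. Define $E_K:=E_0+KA$, where
\[
E_0(u):=\frac1{n(n+1)}\int(u_t^2+n^2u^2)\rd\nu,\qquad
A(u):=\frac{N-1}{n(n+1)(d-1)}\int|\nabla_\omega u|^2\rd\nu.
\]
Then $-V''+n^2V=n(n+1)V^{q-1}$ and $E_0(V)=\|V\|_q=1$. For $K\ge1$, the energy, the deficit and the squared distance become, up to a common factor, $E_K$ and
\[
D_K(u):=E_K(u)-\|u\|_q^2,\qquad R_K(u):=E_K(u)-\cP(u),\qquad
\cP(u):=\sup_{\tau\in\R}\Bigl(\int u\,V_\tau^{q-1}\rd\nu\Bigr)^2,
\]
with $V_\tau=V(\cdot-\tau)$. Radial functions depend only on $t$, and for them we omit the index $K$.

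Every triple $(d,N,K)$ with $N\ge d$, $N>2$ and $K>0$ comes from a pair of weights. The theorem of \cite{DEL16} for $N>d$, and the sharp Sobolev inequality for $N=d$, state that
\be\label{eq:DEL}
D_1(u)\ge0\qquad\text{for all }u\in H^1(\R\times\S^{d-1}).
\ee
Rescaling $t$ in the radial case gives, for $\alpha_1,\alpha_2>0$,
\be\label{eq:1d}
\frac1{n(n+1)}\int(\alpha_1f'^2+\alpha_2n^2f^2)\rd\nu\ge\alpha_1^{1/N}\alpha_2^{1-1/N}\|f\|_q^2.
\ee
Let $u_\ell$ be the component of $u$ of spherical degree $\ell$. Then
\be\label{eq:split}
R_K(u)=R(u_0)+\sum_{\ell\ge1}E_K(u_\ell).
\ee

\subsection{The spectrum and the upper bounds}
The measure $\mathrm d\mu:=V^q\rd\nu$ is a probability measure, and
\be\label{eq:gs}
\begin{gathered}
E_K(VU)=\int U^2\rd\mu+G_K(U),\\
G_K(U):=\frac1{n(n+1)}\int V^2\Bigl(U_t^2+K\frac{N-1}{d-1}|\nabla_\omega U|^2\Bigr)\rd\nu.
\end{gathered}
\ee
On functions of degree $\ell$, the eigenvalues of $1+G_K$ in $L^2(\mu)$ are (see \cite{WW24,LW})
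\be\label{eq:spec}
\mu_{\ell,i}=\frac{(\eta_\ell+i)(\eta_\ell+i+1)}{n(n+1)}\quad(i\ge0),\qquad
\eta_\ell^2:=n^2+K(N-1)\,\ell\Bigl(1+\frac{\ell-1}{d-1}\Bigr).
\ee
The eigenfunctions for $\mu_{0,0}$, $\mu_{0,1}$ and $\mu_{1,0}$ are $1$, $\tanh t$ and $\omega_i\cosh^{n-\eta}t$. Since $d\le N$,
\be\label{eq:eta}
\eta_\ell^2\ge n^2+KL_\ell,\qquad L_\ell:=\ell(\ell+2n).
\ee

Perturbing $V$ along the modes $(1,0)$ and $(0,2)$ gives \eqref{eq:upper}, because $1-(q-1)/\mu_{1,0}=g$ and $1-(q-1)/\mu_{0,2}=4/(N+4)$. The function $g$ is increasing and concave, with $g(1)=0$. Hence
\be\label{eq:gslope}
g(K)\le g'(1)(K-1),\qquad g'(1)=\frac{(2n+1)(2n+3)}{2(n+1)^2(n+2)}\le\frac4{N+2}.
\ee
This proves the upper bounds in Theorem \ref{thm:uniform}. Testing with $V+V_\tau$ and letting $\tau\to\infty$, as in \cite{Ko}, gives $\crad\le2-2^{2/q}\le4\log2/N$.

\section{Radial functions}\label{sec:rad}

We use the variable $p=J^{-1}\int_t^\infty\cosh^{-N}\in(0,1)$, and set $I(p):=J^{-1}\cosh^{1-N}t$. Write a radial function as $f=VU$, and regard $U$ as a function of $p$. By \eqref{eq:gs},
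\be\label{eq:pform}
\|f\|_q^q=\int_0^1|U|^q\rd p,\qquad E_0(f)=\int_0^1\Bigl(U^2+\frac{I^2U'^2}{n(n+1)}\Bigr)\rd p.
\ee
By truncation and cutoff, the inequality $\|f\|_q^2\le E_0(f)$ holds for every locally absolutely continuous $U$ for which the last integral is finite.

\begin{lemma}\label{lem:profile}
For $0<p\le1/2$,
\[
I(p)^2-\tfrac14I(2p)^2\ge\tfrac{N-1}2\,p^2\cosh^2t,\qquad I(p)^2+4n(n+1)p^2\le N^2p^2\cosh^2t.
\]
\end{lemma}

\begin{proof}
Differentiation gives $I'=(N-1)\sinh t$ and $-I''=(N-1)\cosh^2t/I$. Thus $I$ is concave. Moreover, $-I''$ is a positive multiple of $I^{-(N+1)/(N-1)}$, so it is convex.

The function $y\mapsto2I(p)-I(p+y)-I(p-y)$ vanishes to second order at $0$, and its second derivative is at least $-2I''(p)$. Taking $y=p$ and using $I(0)=0$, we get $2I(p)-I(2p)\ge-p^2I''(p)$. Multiplication by $\frac14(2I(p)+I(2p))\ge\frac12I(p)$ proves the first bound.

For $t\ge0$ put $Z=(N^2\sinh^2t+2N)^{1/2}$ and $x=N\sinh t/Z\in[0,1)$. Then
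\[
-\frac{\mathrm d}{\mathrm dt}\frac{\cosh^{1-N}t}Z=x\Bigl(1+\frac{N-2}{2N}(1-x^2)\Bigr)\cosh^{-N}t\le\cosh^{-N}t,
\]
since $x(3-x^2)\le2$. Integration over $(t,\infty)$ gives $I\le pZ$. The second bound follows from $Z^2+4n(n+1)=N^2\cosh^2t$.
\end{proof}

\begin{proposition}\label{prop:radial}
Let $f=VU\in H^1(\R)$ satisfy $\int_{-\infty}^0|f|^q=\int_0^\infty|f|^q$, and put $p_*=\min\{p,1-p\}$. Then
\[
D(f)\ge\frac{N-1}{2n(n+1)}\int_0^1p_*^2\cosh^2t\;U'^2\rd p\ge\frac{N-1}{2N^2}E_0(f-f(0)V).
\]
Consequently \eqref{eq:crad} holds, and $\crad>\frac1{2(N+2)}$.
\end{proposition}

\begin{proof}
The functions $U(p/2)$ and $U(1-p/2)$ both have norm $\|f\|_q$ in $L^q(0,1)$. Apply the sharp inequality to each of them and average the results:
\[
\|f\|_q^2\le\int_0^1\Bigl(U^2+\frac{I(2p_*)^2U'^2}{4n(n+1)}\Bigr)\rd p.
\]
Subtracting this from \eqref{eq:pform} and using Lemma \ref{lem:profile} gives the first inequality.

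Hardy's inequality on each half of $(0,1)$ yields $\int(U-U(\frac12))^2\le4\int p_*^2U'^2$. Since $U(\frac12)=f(0)$, the second bound of Lemma \ref{lem:profile} gives the second inequality. Finally, every $f\in H^1(\R)$ has a translate satisfying the hypothesis.
\end{proof}

\section{From radial to global stability}\label{sec:glob}

Beckner's inequality \cite{Be} states that, for $2<q<\infty$ and a function $F=\sum F_\ell$ on $\S^{d-1}$,
\be\label{eq:beckner}
\|F\|_{L^q(\mathrm d\omega)}^2\le\sum_{\ell\ge0}\gamma_\ell\|F_\ell\|_{L^2(\mathrm d\omega)}^2,\qquad
\gamma_\ell:=\prod_{i=0}^{\ell-1}\frac{i+(d-1)(1-1/q)}{i+(d-1)/q}.
\ee
Here $\gamma_0=1$ and $\gamma_1=q-1$. For $u$ on the cylinder, put $f_\ell(t):=\|u_\ell(t,\cdot)\|_{L^2(\mathrm d\omega)}$.

\begin{lemma}\label{lem:modes}
Let $\xi=N/(N-1)$. For $\ell\ge1$ and $K>0$,
\[
\gamma_\ell\|f_\ell\|_q^2\le m_\ell E_K(u_\ell),\qquad m_\ell:=\Bigl(\frac{n^2+\xi^2L_\ell}{n^2+KL_\ell}\Bigr)^{1/\xi}.
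\]
\end{lemma}

\begin{proof}
Each factor of $\gamma_\ell$ increases with $d$, and $d\le N$. By Bernoulli's inequality, the $i$th factor is therefore at most
\[
1+\frac{2/\xi}{i+n/\xi}\le\Bigl(1+\frac1{i+n/\xi}\Bigr)^{2/\xi}.
\]
The product telescopes, so $\gamma_\ell^\xi\le(1+\xi\ell/n)^2\le1+\xi^2L_\ell/n^2$. On the other hand, $|f_\ell'|\le\|\partial_tu_\ell\|_{L^2(\mathrm d\omega)}$. Thus \eqref{eq:1d} gives $E_K(u_\ell)\ge(\eta_\ell^2/n^2)^{1/\xi}\|f_\ell\|_q^2$, and we conclude by \eqref{eq:eta}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Apply \eqref{eq:beckner} for each $t$, and then the triangle inequality in $L^{q/2}(\R)$. With Lemma \ref{lem:modes} this gives
\[
D_K(u)\ge D(u_0)+\sum_{\ell\ge1}(1-m_\ell)E_K(u_\ell).
\]
Take $K=6$. Since $\xi\le2$ and $L_\ell\ge2n$,
\[
m_\ell\le\Bigl(1-\frac{2L_\ell}{n^2+6L_\ell}\Bigr)^{1/2}\le1-\frac1{6+n/2}\le1-\frac1{2(N+2)}.
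\]
Proposition \ref{prop:radial} and \eqref{eq:split} now imply
\be\label{eq:six}
D_6(u)\ge\frac{R_6(u)}{2(N+2)}.
\ee
For $K\ge6$, add $(K-6)A(u)$ to the left side and to the numerator on the right. For $1<K\le6$, use \eqref{eq:DEL} to get
\[
D_K=\frac{6-K}5D_1+\frac{K-1}5D_6\ge\frac{K-1}{10(N+2)}R_6\ge\frac{K-1}{10(N+2)}R_K.
\]
The upper bounds were proved in Section \ref{sec:cyl}.
\end{proof}

\section{The exact constant in high dimensions}\label{sec:exact}

In this section $N$ is large, so that $\theta$ is small. We often use
\be\label{eq:taylor}
\bigl||1+y|^\theta(1+y)-1-(1+\theta)y\bigr|\le C\theta y^2\qquad(y\in\R).
\ee
For $|y|\le1/2$ this is Taylor's formula. For $|y|\ge1/2$ it follows from $|x|\,\bigl||x|^\theta-1\bigr|\le\theta(1+x^2)$.

For a unit vector $e$, write $Y=\sqrt d\,e\cdot\omega$. This variable is symmetric, its moments are bounded by the Gaussian ones, and
\[
\int Y^2\rd\omega=1,\qquad M:=\int Y^4\rd\omega=\frac{3d}{d+2}\in[1,3].
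\]

\subsection{A quartic improvement on the sphere}

\begin{lemma}\label{lem:sphere}
Let $\theta$ be sufficiently small, $0<\epsilon\le1$, and $f_\ell=\|F_\ell\|_{L^2(\mathrm d\omega)}$. Then
\[
\|F\|_{L^q(\mathrm d\omega)}^2\le f_0^2+\gamma_1f_1^2-c\epsilon\theta\frac{f_1^4}{f_0^2+f_1^2}+(1+C\epsilon\theta)\sum_{\ell\ge2}\gamma_\ell f_\ell^2,
\]
where the quotient is zero if $f_0=f_1=0$.
\end{lemma}

\begin{proof}
All norms in this proof are on the sphere. It suffices to treat $\epsilon=1$ and take a convex combination with \eqref{eq:beckner}. Normalize $f_0^2+f_1^2=1$. After a change of sign, $F=v+h$ with $v=f_0+f_1Y$ and $h=\sum_{\ell\ge2}F_\ell$. We claim that
\be\label{eq:affine}
\|v\|_q^2\le1+\theta f_1^2-c\theta f_1^4.
\ee

Put $x=f_1/f_0$. For all real $y$,
\[
\tfrac12\bigl(|1+y|^q+|1-y|^q\bigr)\le1+\tbinom q2y^2+C\theta y^6.
\]
For $|y|\le1$ this holds because $\binom q{2i}\le0$ when $i\ge2$; for $|y|\ge1$, integrate \eqref{eq:taylor}. Take $y=xY$ and integrate over the sphere. The strict concavity of the power $2/q$ gives $\|1+xY\|_q^2\le1+(q-1)x^2-c\theta x^4$ for $x\le x_0$, with a universal $x_0>0$. This is \eqref{eq:affine} for such $x$.

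For $x\ge x_0$ we use $\|v\|_q^2=1+\frac\theta2\Ent(v^2)+O(\theta^2)$, where $\Ent(v^2)=\int v^2\log(v^2/\|v\|_2^2)$. Following Rothaus \cite{Ro}, we differentiate $\phi(x):=\Ent((1+xY)^2)$ twice. With $y=x^2/(1+x^2)$, Jensen's inequality for the measure $Y^2\rd\omega$ gives
\[
\phi''(x)=4-4y+2\int Y^2\log\frac{(1+xY)^2}{1+x^2}\rd\omega\le4-2\bigl(2y-\log(1+2y)\bigr).
\]
Since $\phi(0)=\phi'(0)=0$, we get $\phi(x)\le(2-c)x^2$ for $x\ge x_0$. Hence $\Ent(v^2)\le(2-c)f_1^2$, also in the limit $f_0=0$. This proves \eqref{eq:affine} for small $\theta$.

The second derivative of $s\mapsto\|v+sh\|_q^2$ is at most $2(q-1)\|h\|_q^2$. Therefore
\[
\|F\|_q^2\le\|v\|_q^2+2\|v\|_q^{-\theta}\int|v|^\theta vh\rd\omega+(q-1)\|h\|_q^2.
\]
The function $|v|^\theta v$ lies within $L^2$ distance $C\theta f_1^2$ of the span of $1$ and $Y$. This follows from \eqref{eq:taylor} if $f_1\le1/2$, and from $\bigl||v|^\theta v-v\bigr|\le\theta(1+v^2)$ otherwise. Since $\|v\|_q\ge1$, the middle term is at most $C\theta f_1^2\|h\|_2$. We conclude with \eqref{eq:affine}, Young's inequality, and \eqref{eq:beckner} applied to $h$.
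\end{proof}

\subsection{Interpolation in the angular weight}
Set $j=\eta-n$. For $1\le K\le2$,
\[
j-1=(K-1)(1+O(N^{-1})),\qquad g(K)=(K-1)\,\theta\,(1+O(N^{-1})).
\]
Define $K_*$ by $g(K_*)=\crad$. A star will indicate evaluation at $K_*$. By \eqref{eq:crad}, for large $N$,
\be\label{eq:Kstar}
1.12\le K_*\le1.7.
\ee
For $1<K\le K_*$ put $s=g(K)/g_*$, so that $j-1\le Cs$. We claim that, for a universal $C_1$,
\be\label{eq:chord}
(1-g)E_K\ge(1-s)E_1+s(1-g_*)E_{K_*}-C_1sN^{-2}A,
\ee
with strict inequality on functions with $A>0$.

The coefficients of $E_0$ on the two sides agree. To compare those of $A$, let $x=1/(\eta+1)$ and $y=x^2/(1-x)$. Then
\[
1-g=(n+1)(n+2)y,\qquad(1-g)K=\frac{(n+1)(n+2)}{N-1}(1-x-n^2y).
\]
The variable $y$ is affine in $s$ and ranges over an interval of length $O(N^{-3})$, on which $\mathrm d^2x/\mathrm dy^2=O(N^3)$. So $(1-g)K$ differs from its affine interpolation in $s$ by $O(sN^{-2})$. This proves \eqref{eq:chord}.

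Theorem \ref{thm:exact} will follow from the next statement about the functional
\[
\Phi_K(u):=D_K(u)-gR_K(u)=(1-g)E_K(u)+g\cP(u)-\|u\|_q^2.
\]

\begin{proposition}\label{prop:exact}
There is $N_0$ such that $\Phi_K(u)>0$ whenever $N\ge N_0$, $1<K\le K_*$ and $A(u)>0$.
\end{proposition}

We argue by contradiction. In the next two subsections, $(d,N,K,u)$ runs through a sequence with $N\to\infty$, $A(u)>0$ and $\Phi_K(u)\le0$. The symbol $o(1)$ refers to this sequence.

\subsection{Reduction to a shrinking neighborhood}

\begin{lemma}\label{lem:close}
After an axial translation and multiplication by a constant, $u=V(1+r)$, where
\[
\cP(u)=1,\qquad\int r\rd\mu=\int r\tanh t\rd\mu=0,\qquad E_{K_*}(Vr)\to0,\qquad E_{K_*}(u_1)\le CN^{-2}.
\]
\end{lemma}

\begin{proof}
\textit{Step 1. The individual modes.}
Define the quadratic form $\widetilde E:=(1-g_*)E_{K_*}-C_1N^{-2}A$. It equals $(1-g_*)E_{\widetilde K}$ with $\widetilde K=K_*+O(N^{-2})$. By \eqref{eq:chord} and \eqref{eq:DEL},
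\be\label{eq:neg}
E_0(u_0)-g_*R(u_0)+\sum_{\ell\ge1}\widetilde E(u_\ell)-\|u\|_q^2<0.
\ee
For $\ell\ge2$, Lemma \ref{lem:modes} at $\widetilde K$ has $m_\ell\le m_2=1-2(K_*-1)\theta(1+o(1))$. In view of \eqref{eq:Kstar},
\be\label{eq:high}
\widetilde E(u_\ell)\ge(1+\theta/10)\,\gamma_\ell\|f_\ell\|_q^2\qquad(\ell\ge2).
\ee
For $\ell=1$ put $H=\sqrt{\gamma_1}f_1$. Then $\widetilde E(u_1)$ is at least the left side of \eqref{eq:1d} for $H$, with
\[
\alpha_1=\frac{n(n+1)}{\eta_*(\eta_*+1)}=1-\frac{2j_*}n+O(N^{-2}),\qquad
\alpha_2=\alpha_1\frac{\eta_*^2+O(N^{-1})}{n^2}=1+\frac{j_*}{n^2}+O(N^{-3}).
\]
Since $N=2n+2$, we have $(2\alpha_1-1)^{1/N}(2\alpha_2-1)^{1-1/N}=1+O(N^{-3})$. Split off $\frac12E_0(H)$ and apply \eqref{eq:1d} to the rest:
\be\label{eq:first}
\widetilde E(u_1)\ge\tfrac12E_0(H)+\tfrac12(1-CN^{-3})\|H\|_q^2.
\ee

\textit{Step 2. The first angular mode is small.}
Let $w=(u_0^2+H^2)^{1/2}$. By \eqref{eq:neg}, \eqref{eq:high} and \eqref{eq:beckner}, $w\ne0$. Normalize $\|w\|_q=1$, and set
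\[
X:=\int w^\theta H^2\rd\nu,\qquad\text{so that}\qquad1-X=\int w^\theta u_0^2\rd\nu.
\]
H\"older's inequality gives $X\le\|H\|_q^2\le E_0(H)$ and $1-X\le\|u_0\|_q^2$.

Apply Lemma \ref{lem:sphere} for each $t$, with $\epsilon$ fixed so that $C\epsilon\le1/20$. Then use the triangle inequality in $L^{q/2}$ and Jensen's inequality for $w^q\rd\nu$. We obtain
\[
\begin{aligned}
\|u\|_q^2&\le\Bigl(\int w^q\bigl(1-c\theta H^4/w^4\bigr)\rd\nu\Bigr)^{2/q}+\Bigl(1+\frac\theta{20}\Bigr)\sum_{\ell\ge2}\gamma_\ell\|f_\ell\|_q^2\\
&\le1-c\theta X^2+(1-c\theta)\sum_{\ell\ge2}\widetilde E(u_\ell).
\end{aligned}
\]
Thus \eqref{eq:neg} becomes
\be\label{eq:brackets}
\bigl[E_0(u_0)-g_*R(u_0)-(1-X)\bigr]+\bigl[\widetilde E(u_1)-X\bigr]+c\theta X^2+c\theta\sum_{\ell\ge2}\widetilde E(u_\ell)<0.
\ee
Because $g_*=\crad$, the first bracket is at least $\|u_0\|_q^2-(1-X)\ge0$. By \eqref{eq:first}, the second is at least $\frac12(E_0(H)-X)-CN^{-3}X$. Hence $X>0$, the second bracket is negative, and each nonnegative term is at most $CN^{-3}X$. This gives
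\be\label{eq:small}
\begin{gathered}
\widetilde E(u_1)<X\le CN^{-2},\qquad E_0(H)\le(1+CN^{-3})X,\qquad\sum_{\ell\ge2}\widetilde E(u_\ell)\to0,\\
\|u_0\|_q\to1,\qquad D(u_0)\le C/N.
\end{gathered}
\ee

\textit{Step 3. The radial part is close to an optimizer.}
Let $\widehat H=H/\|H\|_q$. By \eqref{eq:small}, $D(\widehat H)\le CN^{-3}$ and $\int w^\theta\widehat H^2\rd\nu\ge1-CN^{-3}$. The first bound and Proposition \ref{prop:radial} give $\|\widehat H-V_\tau\|_q\to0$ for suitable $\tau$.

To use the second bound, recall the refined Young inequality (see \cite{Al})
\[
\vartheta x+(1-\vartheta)y-x^\vartheta y^{1-\vartheta}\ge\vartheta(\sqrt x-\sqrt y)^2\qquad(0<\vartheta\le\tfrac12).
\]
With $\vartheta=2/N$, $x=w^q$ and $y=\widehat H^q$, it yields
\[
\|w-\widehat H\|_q^q\le\|w^{q/2}-\widehat H^{q/2}\|_2^2\le CN^{-2}.
\]
Also $\|w-|u_0|\|_q^q\le1-\|u_0\|_q^q\to0$, since $|u_0|\le w$. Therefore $\||u_0|-V_\tau\|_q\to0$.

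It remains to exclude a change of sign in the bulk. Translate so that $0$ is a median of $|u_0|^q$. Then $\int_0^{|\tau|}\mathrm d\mu\to0$, and hence $\|V_\tau-V\|_q^q\le\|V_\tau^q-V^q\|_1\to0$. Write $u_0=VU$, so that $|U|\to1$ in $L^2(0,1)$. Proposition \ref{prop:radial} and \eqref{eq:small} give $\int p_*^2U'^2\rd p\le C$. The functions $U$ are therefore equicontinuous on compact subsets of $(0,1)$, and $|U|\to1$ uniformly on such sets. After a change of sign, $U\to1$ in $L^2(0,1)$. Since $E_0(u_0)\to1$, we get $R(u_0)\le E_0(u_0)-(\int U\rd p)^2\to0$.

By \eqref{eq:split} and \eqref{eq:small}, $R_{K_*}(u)\to0$ and $\cP(u)\to1$. Translate a maximizer of $\cP(u)$ to the origin and normalize its amplitude. The orthogonality relations are the corresponding first-order conditions.
\end{proof}

\subsection{Functions close to the manifold of optimizers}
In this subsection all integrals and norms refer to $\mu$. We write $\|\cdot\|$ for the norm of $L^2(\mu)$, and
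\[
G:=G_{K_*},\qquad\mathsf E(h):=\|h\|^2+G(h).
\]
Under $\mu$ the variables $t$ and $\omega$ are independent, and $\cosh^{-2}t$ has the beta distribution with parameters $n+1$ and $1/2$. Thus $\|\log\cosh t\|_k\le C_k/N$ for every finite $k$.

\begin{proof}[Proof of Proposition \ref{prop:exact}]
Take $r$ from Lemma \ref{lem:close}. Choose $e$ and $\sigma\ge0$ so that
\[
r=\psi_j+h,\qquad\psi_\iota:=\sigma Y\cosh^{-\iota}t,\qquad h\perp1,\ \tanh t,\ \omega_i\cosh^{-j}t\quad(1\le i\le d).
\]
Then $\sigma\le C/N$ and $\mathsf E(h)\to0$. For $1\le\iota\le2$, both $\psi_\iota$ and $\dot\psi:=\partial_\iota\psi_\iota=-\psi_\iota\log\cosh t$ are uniformly bounded by $C\sigma\sqrt d\le CN^{-1/2}$. Put
\[
\begin{gathered}
\Delta:=\sigma^4+\mathsf E(h)>0,\qquad Q_K(h):=(1-g(K))E_K(Vh)-(q-1)\|h\|^2,\\
\cN(v):=\|1+v\|_q^2-1-(q-1)\|v\|^2.
\end{gathered}
\]
The function $\psi_j$ lies in the kernel of $Q_K$, and $\psi_1$ lies in the kernel of $Q_1$. Therefore
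\be\label{eq:two}
\Phi_K(u)=Q_K(h)-\cN(\psi_j+h),\qquad Q_1(h)-\cN(\psi_1+h)=D_1\bigl(V(1+\psi_1+h)\bigr)\ge0.
\ee

\textit{Step 1. Comparison with $K=1$.}
Let $\psi=\psi_\iota$ and $v=\psi+h$. Then
\[
\tfrac12\partial_\iota\cN(v)=\|1+v\|_q^{-\theta}\int|1+v|^\theta(1+v)\dot\psi-(q-1)\int v\dot\psi.
\]
By \eqref{eq:taylor} applied to $h/(1+\psi)$, followed by an expansion in $\psi$,
\[
|1+v|^\theta(1+v)=1+(q-1)v+\tfrac12(q-1)\theta\psi^2+O(\theta)\bigl(|\psi|^3+|\psi h|+h^2\bigr).
\]
Parity gives $\int\dot\psi=\int\psi^2\dot\psi=0$. Moreover, $1\le\|1+v\|_q^2\le1+C(\sigma^2+\mathsf E(h))$. Hence
\[
|\partial_\iota\cN(v)|\le C\theta\Bigl[\frac{\sigma^4+\sigma^2\|h\|}N+\frac{\|h\|^2}{\sqrt N}+\frac{(\sigma^2+\mathsf E(h))(\sigma+\|h\|)\sigma}N\Bigr]=o(\theta)\Delta.
\]
Integrate over $1\le\iota\le j$ and recall that $j-1\le Cs$. Together with \eqref{eq:chord} and \eqref{eq:two}, this gives
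\be\label{eq:reduced}
\Phi_K(u)\ge s\bigl[Q_{K_*}(h)-\cN(\psi_j+h)-o(\theta)\Delta\bigr].
\ee

\textit{Step 2. Expansion in $\sigma$.}
Now let $\psi=\psi_j$, and define
\[
B(x,y):=|1+x+y|^q-(1+x)^q-q(1+x)^{q-1}y.
\]
By \eqref{eq:taylor}, $|\partial_xB|\le C\theta y^2$ for $|x|\le1/2$. Using the symmetry of $Y$ and the orthogonality of $h$, we find
\[
\begin{aligned}
\tfrac2q\int\bigl((1+\psi)^q-1\bigr)&=(q-1)\|\psi\|^2-\tfrac\theta{12}(M+o(1))\sigma^4,\\
2\int(1+\psi)^{q-1}h&=\theta\sigma^2\int(Y^2-1)h+o(\theta)\Delta,\\
\int B(\psi,h)&=\int B(0,h)+o(\theta)\Delta.
\end{aligned}
\]
The function $Y^2-1$ has spherical degree two, and $\|Y^2-1\|^2=M-1$.

The quantity $T:=\|1+r\|_q^q-1$ satisfies $\|\psi\|^2\le T=o(1)$. Hence
\[
(1+T)^{2/q}\le1+\tfrac2qT-\tfrac\theta4(1-o(1))\sigma^4.
\]
Put $\cN_0(h):=\frac2q\int B(0,h)-(q-1)\|h\|^2$, and let $h_{\ge2}$ be the part of $h$ of degree at least two. Adding the preceding estimates gives
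\be\label{eq:expansion}
\cN(\psi+h)\le\cN_0(h)+\theta\Bigl[\sqrt{M-1}\,\sigma^2\|h_{\ge2}\|-\Bigl(\frac14+\frac M{12}\Bigr)\sigma^4\Bigr]+o(\theta)\Delta.
\ee

\textit{Step 3. Truncation of $h$.}
Fix a small $\epsilon>0$ and put $L=4+4/\epsilon$. Let $h^\flat=\max\{-\epsilon,\min\{h,\epsilon\}\}$ and $h^\sharp=h-h^\flat$, so that $G(h)=G(h^\flat)+G(h^\sharp)$. The formula $\frac2qB(0,h)=2(q-1)\int_0^h(h-y)|1+y|^\theta\rd y$ gives, pointwise,
\[
\tfrac2qB(0,h)\le(q-1)(1+\epsilon\theta)h^2+(q-1)\bigl((1+|h|)^\theta-1\bigr)(h^\sharp)^2.
\]
Where $h^\sharp\ne0$ we have $1+|h|\le(1+1/\epsilon)|h|$. By H\"older's inequality, \eqref{eq:DEL} and $q-1\le e^\theta$,
\[
(q-1)\int(1+|h|)^\theta(h^\sharp)^2\le\bigl(e(1+1/\epsilon)\|h\|_q\bigr)^\theta\,\mathsf E(h^\sharp)\le(1-L\theta)\mathsf E(h^\sharp).
\]
The last step holds eventually, because $\|h\|_q\to0$ and $\theta\to0$. Thus
\[
\cN_0(h)\le2\epsilon\theta\|h\|^2+G(h^\sharp)-L\theta\mathsf E(h^\sharp).
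\]
We have $Q_{K_*}(h)=(1-g_*)G(h)-(\theta+g_*)\|h\|^2$, with $g_*\le\theta$ and $\theta+g_*=(K_*+o(1))\theta$. It follows that
\be\label{eq:trunc}
Q_{K_*}(h)-\cN_0(h)\ge\theta G(h)+(1-2\theta)G(h^\flat)+L\theta\|h^\sharp\|^2-(K_*+3\epsilon)\theta\|h\|^2.
\ee

Let $\Pi$ be the projection onto the orthogonal complement of $1$, $\tanh t$ and the functions $\omega_i\cosh^{-j_*}t$. By \eqref{eq:spec} and \eqref{eq:eta}, $\mu_{1,1}\ge\mu_{0,2}\ge1+2\theta$ and $\mu_{2,0}\ge1+2K_*\theta$. Hence, for every $v$,
\[
G(v)\ge\theta\mathcal B(v),\qquad\mathcal B(v):=2\|\Pi v\|^2+2(K_*-1)\|v_{\ge2}\|^2\le4\|v\|^2.
\]
In particular, $\theta\mathcal B(h)\le(1+\epsilon)G(h^\flat)+L\theta\|h^\sharp\|^2$. Since $\|\cosh^{-j}t-\cosh^{-j_*}t\|\to0$, we also have $\|\Pi h\|^2=(1-o(1))\|h\|^2$. Therefore \eqref{eq:trunc} yields
\be\label{eq:coercive}
Q_{K_*}(h)-\cN_0(h)\ge\theta\bigl[G(h)+(2-K_*)\|h\|^2+2(K_*-1)\|h_{\ge2}\|^2-C\epsilon\|h\|^2\bigr].
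\ee

\textit{Step 4. Positivity.}
Let $h_{\le1}=h-h_{\ge2}$. By \eqref{eq:reduced}, \eqref{eq:expansion} and \eqref{eq:coercive},
\[
\frac{\Phi_K(u)}{s\theta}\ge G(h)+(2-K_*)\|h_{\le1}\|^2+K_*\|h_{\ge2}\|^2-\sqrt{M-1}\,\sigma^2\|h_{\ge2}\|+\Bigl(\frac14+\frac M{12}\Bigr)\sigma^4-C\epsilon\Delta.
\]
By \eqref{eq:Kstar}, $2-K_*\ge0.3$. The following expression is affine in $M\in[1,3]$, so
\[
\frac14+\frac M{12}-\frac{M-1}{4K_*}\ge\min\Bigl\{\frac13,\ \frac12-\frac1{2K_*}\Bigr\}\ge\frac1{20}.
\]
The quadratic form in $(\|h_{\ge2}\|,\sigma^2)$ is thus uniformly positive. For small $\epsilon$ we get $\Phi_K(u)\ge cs\theta\Delta>0$, which is the desired contradiction.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:exact} and Corollary \ref{cor:exact}]
The bounds \eqref{eq:crad} are contained in Proposition \ref{prop:radial}. By Proposition \ref{prop:exact}, every nonradial function has stability quotient strictly larger than $g$ when $K\le K_*$. For $K\ge K_*$ its quotient is strictly larger than $\crad$, because
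\[
D_K-\crad R_K=\Phi_{K_*}+(1-\crad)(K-K_*)A.
\]
Radial functions have quotient at least $\crad$. Together with \eqref{eq:upper}, this proves the theorem.

If $K\le9/8$, then \eqref{eq:gslope} gives $g\le\frac1{2(N+2)}<\crad$. The limits in the corollary follow from \eqref{eq:K} and $g=\frac4N(K-1)(1+O(N^{-1}))$.
\end{proof}

\begin{remark}\label{rem:three}
Let $d=N=3$, so that $a=b$. Consider Aubin--Talenti functions concentrating at a point of the cylinder. They satisfy $D_1=0$, $A/E_1\to2/3$ and $\cP/E_1\to0$. Hence $c_{3,a,a}\le\frac23(K-1)$. On the other hand, $g'(1)=32/45>2/3$ by \eqref{eq:gslope}, and $\crad\ge1/9$. Therefore $c_{3,a,a}<\min\{g,\crad\}$ for small $a>0$.
\end{remark}

\section{The degenerate case}\label{sec:deg}

Throughout this section, $N>d$ and $N\ge5$. Let $K=1-\delta$ with $0<\delta<1$, and put
\[
m=N-1,\qquad k=d-1,\qquad\lambda=Km,\qquad\zeta=\frac{N(N-d)(4d-5)}{4(d+1)^2}.
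\]
Rescale the metric of the sphere so that $|\nabla v|^2=\frac\lambda k|\nabla_\omega v|^2$. The Laplacian $\Delta$ of this metric has first nonzero eigenvalue $\lambda$, and the Ricci curvature is $\frac{k-1}k\lambda$.

\subsection{An estimate on the sphere}
For a smooth positive function $P$, set $Z=|\nabla P|^2$ and
\[
\cK:=|\nabla^2P|^2-\frac{(\Delta P)^2}m+\Bigl(\frac{k-1}k\lambda-m+1\Bigr)Z.
\]
The following is a version of the sphere estimate of \cite{DEL16}, with an explicit quartic coefficient.

\begin{lemma}\label{lem:bochner}
One has
\[
\int P^{-m}\cK\rd\omega\ge\zeta\int P^{-m-2}Z^2\rd\omega-(N-2)\delta\int P^{-m}Z\rd\omega.
\]
\end{lemma}

\begin{proof}
Put
\[
\mathsf a=\int P^{-m}\bigl((\Delta P)^2-\lambda Z\bigr),\qquad\mathsf b=\int P^{-m-1}Z\Delta P,\qquad\mathsf c=\int P^{-m-2}Z^2,
\]
and $\mathsf e=\frac m2((m+1)\mathsf c-3\mathsf b)$. Integration by parts and Bochner's formula give
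\[
2\int P^{-m-1}\nabla^2P(\nabla P,\nabla P)=(m+1)\mathsf c-\mathsf b,\qquad
\int P^{-m}|\nabla^2P|^2=\int P^{-m}\Bigl((\Delta P)^2-\frac{k-1}k\lambda Z\Bigr)+\mathsf e.
\]
Thus $\int P^{-m}(\cK+(N-2)\delta Z)=\frac{m-1}m\mathsf a+\mathsf e$, and we must bound this below by $\zeta\mathsf c$.

Let $k\ge2$. Integrate the squared norm of the trace-free part of $\nabla^2P-\beta P^{-1}\nabla P\otimes\nabla P$ against $P^{-m}$:
\[
\frac{k-1}k\mathsf a+\mathsf e-\beta\Bigl((m+1)\mathsf c-\frac{k+2}k\mathsf b\Bigr)+\beta^2\frac{k-1}k\mathsf c\ge0.
\]
Multiply by $\frac{(m-1)k}{m(k-1)}$ and take $\beta=\frac{3m(m-k)}{2(k+2)(m-1)}$, so that the coefficient of $\mathsf b$ becomes $-3m/2$. The result is
\[
\frac{m-1}m\mathsf a+\mathsf e\ge\Bigl[\frac{(m+1)(m-k)}{k+2}-\frac{9m(m-k)^2}{4(k+2)^2(m-1)}\Bigr]\mathsf c\ge\zeta\mathsf c.
\]

If $k=1$, then $\mathsf e=0$. The inequality $\int(\Delta v)^2\ge\lambda\int|\nabla v|^2$ for $v=P^{1-m/2}$ gives $\mathsf a\ge m\mathsf b-\frac{m^2}4\mathsf c=\frac{m(m+4)}{12}\mathsf c$. This suffices, since here $\zeta=(m^2-1)/12$.
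\end{proof}

\subsection{The sharp constant beyond the Felli--Schneider curve}
Define $\Theta\ge1$ and $\varpi$ by
\[
\Theta^2:=\Bigl(1-\frac1{n(2n-1)}\Bigr)^{-1}\Bigl(1-\frac1{2n^2}\Bigr)^{-1/2}\Bigl(1-\frac n{4n^2-2}\Bigr)^{-1},\qquad\varpi:=\frac\zeta{\Theta N}.
\]
The number $\Theta$ decreases in $n$, and $\Theta\le3/2$ at $n=3/2$. Consequently
\be\label{eq:varpi}
\frac{N-d}{9d}\le\varpi\le\frac{N-d}d,\qquad\varpi=\frac{N-d}d\bigl(1+O(d^{-1})\bigr).
\ee

\begin{proposition}\label{prop:legendre}
For $0<\delta<1$ and every $u\in H^1(\R\times\S^{d-1})$,
\[
D_1(u)\ge\delta A(u)-\frac{\delta^2}{2\varpi(1-\delta)}\|u\|_q^2.
\]
\end{proposition}

\begin{proof}
\textit{Step 1. The minimizer.}
Since $N>d$, the infimum $S(K)$ of $E_K/\|\cdot\|_q^2$ is attained by a smooth positive function $u$ that tends to zero as $|t|\to\infty$ \cite{CW}. Normalize it so that $E_K(u)=\int u^q\rd\nu=:M_*$. Translate it so that $\int u^q\sinh(t/2)\rd\nu=0$. The function $P=u^{-1/n}$ solves
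\be\label{eq:P}
P(P_{tt}+\Delta P)-(n+1)(P_t^2+Z)+nP^2=n+1.
\ee
The maximum principle gives $P\ge c_\epsilon e^{(1-\epsilon)|t|}$ for every $\epsilon>0$. By the Harnack and Schauder estimates, each derivative of $P$ is $O(P)$. The constants in these two statements may depend on $u$. As $N\ge5$, they justify the normalization and all integrations by parts below.

\textit{Step 2. The Bochner identity.}
We recall the computation of \cite{DEL16}. Put $r=e^t$ and $\mathsf p=rP$. Let $\mathrm D=(\partial_r,r^{-1}\nabla)$, $\mathcal L=\partial_r^2+\frac mr\partial_r+r^{-2}\Delta$ and $\Gamma=|\mathrm D\mathsf p|^2$. Equation \eqref{eq:P} reads $\mathsf p\,\mathcal L\mathsf p=\frac N2(\Gamma+1)$. Hence the divergence, with respect to $r^m\mathrm dr\rd\omega$, of the field $\mathsf p^{-m}(\frac12\mathrm D\Gamma-\frac1N\mathcal L\mathsf p\,\mathrm D\mathsf p)$ is
\[
\mathsf p^{-m}\Bigl[\frac12\mathcal L\Gamma-\mathrm D\mathsf p\cdot\mathrm D\mathcal L\mathsf p-\frac{(\mathcal L\mathsf p)^2}N\Bigr]
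=\frac{\mathsf p^{-m}}{r^2}\Bigl[\frac mN\Bigl(P_{tt}-P-\frac{\Delta P}m\Bigr)^2+2|\nabla P_t|^2+\cK\Bigr].
\]
The flux through $\{r=e^t\}$ is $O(e^{-t}\sup_\omega P^{3-N})$, which vanishes at both ends. Thus $\int e^{-t}P^{-m}\cK\rd\nu\le0$. Reflection in $t$ gives the same inequality with $e^t$. Set
\[
M_\sigma:=\int P^{-\sigma}\cosh t\rd\nu,\qquad X:=\int P^{-1-N}Z^2\cosh t\rd\nu.
\]
Lemma \ref{lem:bochner} and the Cauchy--Schwarz inequality give $\zeta X\le N\delta(XM_{N-3})^{1/2}$. A second application of Cauchy--Schwarz yields
\be\label{eq:ang}
KA(u)=\frac n{n+1}\int P^{-N}Z\rd\nu\le\frac n{n+1}\,\frac{N\delta}\zeta\Bigl(M_{N-3}\int P^{1-N}\rd\nu\Bigr)^{1/2}.
\ee

\textit{Step 3. The moments.}
Test \eqref{eq:P} with $P^{-\sigma}\cosh t$, for $\sigma=N-1$ and $\sigma=N$. The gradient term has coefficient $\sigma-n-2\ge0$, so
\[
\Bigl(n-\frac1{\sigma-2}\Bigr)M_{\sigma-2}\le(n+1)M_\sigma.
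\]
Also $M_{N-1}^2\le M_{N-2}M_N$. Testing with $P^{-N}$ gives $n\int P^{2-N}\rd\nu\le(n+1)M_*$. Hence $\int P^{1-N}\rd\nu\le(\frac{n+1}n)^{1/2}M_*$.

The second variation at $u$ in the direction $u\chi$, with $\chi=\sinh(t/2)$, gives $N\int u^q\chi^2\rd\nu\le\int u^2\chi'^2\rd\nu$. Therefore
\[
M_N-M_*\le\frac{M_{N-2}}{2N}\le\frac n{4n^2-2}M_N.
\]
Inserting these bounds into \eqref{eq:ang}, we obtain $KA(u)\le\Theta N\delta M_*/\zeta=\delta E_K(u)/\varpi$.

\textit{Step 4. Integration in $K$.}
The function $S$ is positive and concave, and $S(1)=1$ by \eqref{eq:DEL}. At each point of differentiability, $S'(K)/S(K)=A(u)/E_K(u)$ for a minimizer $u$. Thus
\[
1-S(1-\delta)\le-\log S(1-\delta)\le\int_0^\delta\frac{x\rd x}{\varpi(1-x)}\le\frac{\delta^2}{2\varpi(1-\delta)}.
\]
The proposition follows from $E_1-\delta A\ge S(1-\delta)\|\cdot\|_q^2$.
\end{proof}

\subsection{The quartic constant}

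\begin{proof}[Proof of Theorem \ref{thm:quartic}]
Note first that $(b-a)(1+a-b)/d^2=(N-d)/(dN^2)$. Li and Wei \cite[Theorem 1.3]{LW} proved
\[
\widetilde c_{d,a,b}\le\frac{8(N-d)(N+1)^2}{N(N-2)(N+2)^2(d+2)}.
\]
This is at most $8(N-d)/(dN^2)$, because $d\le N$ and $N^2(N+1)^2\le(N-2)(N+2)^3$.

For the lower bounds, normalize $E_1(u)=1$ and put $\rho=R_1(u)\in(0,1]$. Suppose that $D_{1+\kappa}\ge\kappa\gamma R_{1+\kappa}$ for some $\kappa,\gamma>0$. Then $A(u)\ge\gamma\rho-D_1(u)/\kappa$. Proposition \ref{prop:legendre} with $\delta=\gamma\varpi\rho$ gives
\be\label{eq:final}
\Bigl(1+\frac\delta\kappa\Bigr)D_1(u)\ge\Bigl(1-\frac1{2(1-\delta)}\Bigr)\gamma^2\varpi\rho^2.
\ee

By \eqref{eq:six} we may take $\kappa=5$ and $\gamma=\frac1{10(N+2)}$. Then $\delta\le1/20$, and \eqref{eq:varpi} gives
\[
D_1(u)\ge\frac{0.46\,(N-d)}{900\,d(N+2)^2}\rho^2\ge\frac{N-d}{4000\,dN^2}\rho^2.
\]
For large $d$, Corollary \ref{cor:exact} allows $\kappa=1/8$ and $\gamma=8g(9/8)=\frac4N(1+O(N^{-1}))$. Now $\delta=O(1/d)$, and \eqref{eq:final} gives
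\[
D_1(u)\ge\Bigl(8-\frac Cd\Bigr)\frac{N-d}{dN^2}\rho^2.
\]
Enlarging $C$ covers the remaining dimensions. Finally, for fixed $a<0$, the relation $K=1$ implies $N-d\to4|a|$ as $d\to\infty$. This gives the limit $32|a|$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Al} J. M. Aldaz, A stability version of H\"older's inequality, J. Math. Anal. Appl. 343 (2008).
\bibitem{Be} W. Beckner, Sharp Sobolev inequalities on the sphere and the Moser--Trudinger inequality, Ann. of Math. 138 (1993).
\bibitem{BE} G. Bianchi and H. Egnell, A note on the Sobolev inequality, J. Funct. Anal. 100 (1991).
\bibitem{BDS} G. Brigati, J. Dolbeault and N. Simonov, Logarithmic Sobolev and interpolation inequalities on the sphere: constructive stability results, arXiv:2211.13180.
\bibitem{CKN} L. Caffarelli, R. Kohn and L. Nirenberg, First order interpolation inequalities with weights, Compositio Math. 53 (1984).
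\bibitem{CW} F. Catrina and Z.-Q. Wang, On the Caffarelli--Kohn--Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions, Comm. Pure Appl. Math. 54 (2001).
\bibitem{CGK} S. Chakraborty, M. Ghosh and D. Karmakar, Existence of Bianchi--Egnell stability extremizer for the Hardy--Sobolev inequality, arXiv:2505.07039.
\bibitem{CFMP} A. Cianchi, N. Fusco, F. Maggi and A. Pratelli, The sharp Sobolev inequality in quantitative form, J. Eur. Math. Soc. 11 (2009).
\bibitem{DTW} S. Deng, X. Tian and J. Wei, On the stability constant of Caffarelli--Kohn--Nirenberg inequality, preprint.
\bibitem{DEFFL} J. Dolbeault, M. J. Esteban, A. Figalli, R. L. Frank and M. Loss, Sharp stability for Sobolev and log-Sobolev inequalities, with optimal dimensional dependence, Camb. J. Math. 13 (2025).
\bibitem{DEL12} J. Dolbeault, M. J. Esteban and M. Loss, Symmetry of extremals of functional inequalities via spectral estimates for linear operators, J. Math. Phys. 53 (2012).
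\bibitem{DEL16} J. Dolbeault, M. J. Esteban and M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces, Invent. Math. 206 (2016).
\bibitem{Fang} Z. Fang, Sharp stability for the fractional Sobolev inequality on the line, arXiv:2612.20528.
\bibitem{FS} V. Felli and M. Schneider, Perturbation results of critical elliptic equations of Caffarelli--Kohn--Nirenberg type, J. Differential Equations 191 (2003).
\bibitem{FP} R. L. Frank and J. W. Peteranderl, Degenerate stability of the Caffarelli--Kohn--Nirenberg inequality along the Felli--Schneider curve, Calc. Var. Partial Differential Equations 63 (2024).
\bibitem{Ko} T. K\"onig, Stability for the Sobolev inequality: existence of a minimizer, arXiv:2211.14185.
\bibitem{LW} H. Li and J. Wei, A lower bound for the stability constant in the Caffarelli--Kohn--Nirenberg inequality, arXiv:2610.41474.
\bibitem{PWW} J. W. Peteranderl, J. Wei and Y. Wu, On K\"onig's non-existence conjecture for the one-dimensional fractional Bianchi--Egnell inequality, arXiv:2611.20394.
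\bibitem{Ro} O. S. Rothaus, Analytic inequalities, isoperimetric inequalities and logarithmic Sobolev inequalities, J. Funct. Anal. 64 (1985).
\bibitem{WW22} J. Wei and Y. Wu, On the stability of the Caffarelli--Kohn--Nirenberg inequality, Math. Ann. 384 (2022).
\bibitem{WW24} J. Wei and Y. Wu, Stability of the Caffarelli--Kohn--Nirenberg inequality: the existence of minimizers, Math. Z. 308 (2024).
\end{thebibliography}

\end{document}
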